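\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\begin{document}

\title{Exact Limits of Confinement-induced Resonance and Spin Exchange of Alkaline-earth-metal-like Atoms in Anisotropic Quasi-one-dimensional Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how far transversal anisotropy and a magnetic field can tune the collision of two alkaline-earth-metal-like atoms in a harmonic tube. The results are exact in the zero-range model and hold for arbitrary unequal scattering lengths $a_\pm$. We find the full set of attainable one-dimensional couplings, and show that each point of it comes from a unique trap and field. We prove that a generic trap has exactly one pair of opposite fields that produce a confinement-induced resonance, and give a closed rule for the threshold involved. There can be up to six critical anisotropy ratios, of which two had been found numerically. Finally, we obtain the largest spin-exchange probability over all trap frequencies, fields, energies and incident modes. It depends only on the signs and the ratio of $a_\pm$. For positive scattering lengths the unitarity limit $1/2$ can be reached if and only if the larger one exceeds the smaller by a factor of at least $r_c\approx15.0$. The maximum is about $0.48$ for $^{173}$Yb and $0.07$ for $^{171}$Yb.
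\end{abstract}

\maketitle

\section{Introduction}

Confinement-induced resonance (CIR) allows one to control the interaction of atoms in a quasi-one-dimensional (quasi-1D) tube through the trap itself. In an isotropic harmonic tube of oscillator length $a_\perp$, the 1D coupling diverges when $a_\perp/a_s$ equals Olshanii's constant ${\cal C}\approx1.4603$, with $a_s$ the three-dimensional (3D) scattering length~\cite{olshanii}. At this point a bound state built from the excited transversal modes reaches the scattering threshold~\cite{bergeman}. The theory has been extended to several open modes~\cite{moore,hess} and to general transversal potentials~\cite{peano}.

Transversal anisotropy was examined after the experiment of Ref.~\cite{haller}. For one spin channel, an integral representation of the CIR position is known~\cite{peng,zhangzhang}. Its numerical evaluation shows a non-monotonic dependence on the frequency ratio $\zeta=\omega_x/\omega_y$, and its slope at $\zeta=1$ is known analytically~\cite{zhangzhang}. The resonance width has been studied as well~\cite{qin}.

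Alkaline-earth-metal-like (AE) atoms add a second spin channel. An atom in the $^1S_0$ state and one in the $^3P_0$ state can exchange their nuclear spins. This process underlies the orbital Feshbach resonance~\cite{ofr,pagano,hofer} and proposals to simulate the Kondo effect~\cite{gorshkov}. Its enhancement by CIR has been predicted~\cite{kondo,cheng,zhang18,xiao} and observed in $^{173}$Yb~\cite{riegger}. For species with smaller scattering lengths the required confinement is hard to reach, which has motivated a recent scheme based on lattice shaking~\cite{xu}.

The work closest to ours is that of Ji, Zhang, Zhang and Zhang~\cite{ji}, who derived the 1D couplings of AE atoms in an anisotropic tube at small energy and Zeeman shift. From numerical results for $^{173}$Yb they concluded that anisotropy moves the CIR. They also found that the closed channel bound state meets the higher of the two spin thresholds for $0.259\lesssim\zeta\lesssim12.158$, and the lower one otherwise. These results leave open which couplings can be reached, whether the pattern of thresholds is general, and how much spin exchange can be gained.

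In this manuscript we answer the three questions for all parameters of that model. The attainable couplings are given by Eq.~(\ref{region}), the threshold is selected by Eq.~(\ref{rule}), and the maximal spin-exchange probability is Eq.~(\ref{Pmax}). The last result rests on a sharp inequality for the phase of the confined Green's function, Eq.~(\ref{phase}), which holds for any anisotropy and any number of open modes. Unlike the unitarity bounds for transitions between transversal modes~\cite{hess}, the resulting limit is set by the scattering lengths and can lie far below the unitarity value.

The manuscript is arranged as follows. Section~\ref{sec:scattering} sets up the scattering problem and its 1D reduction. Section~\ref{sec:interaction} determines the attainable couplings, and Sec.~\ref{sec:bound} classifies the resonances by means of the closed channel bound states. The limit on spin exchange is derived in Sec.~\ref{sec:exchange}. Section~\ref{sec:conclusion} contains a summary.

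\section{Scattering states}
\label{sec:scattering}

This section fixes the notation. The solution follows the standard Green's function method~\cite{moore,peng,zhangzhang,idziaszek}, applied to the two channels of Refs.~\cite{kondo,ji}. We do not assume that the energy or the Zeeman shift is small. We set $\hbar$ and the reduced mass to unity.

\subsection{Quasi-one-dimension}

Consider one ground state atom ($g$) and one clock state atom ($e$) in the same harmonic tube, both free along $z$. The center of mass separates, and the two channels are $|1\rangle=|g\downarrow;e\uparrow\rangle$ and $|2\rangle=|g\uparrow;e\downarrow\rangle$. For ${\bf r}\neq0$ the relative motion is governed by
\begin{equation}
\hat H=-\frac12\nabla^2+\frac12(\omega_x^2x^2+\omega_y^2y^2)+\delta\,|2\rangle\langle2|,
\end{equation}
where $\delta$ is the Zeeman shift. The interaction is diagonal in the states $|\pm\rangle=(|2\rangle\mp|1\rangle)/\sqrt2$. Its scattering lengths $a_\pm$ are taken to be real, finite, nonzero and unequal. The zero-range pseudo-potential is equivalent to the boundary condition
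\begin{equation}
\Psi({\bf r})=\left(\frac1r-\hat a^{-1}\right)A+o(1),\quad
\hat a^{-1}=\begin{pmatrix}\alpha&\beta\\ \beta&\alpha\end{pmatrix},
\label{BP}
\end{equation}
as $r\to0$. Here $A=(A_1,A_2)^T$ is a constant vector and
\begin{equation}
\alpha=\frac12\left(\frac1{a_-}+\frac1{a_+}\right),\quad
\beta=\frac12\left(\frac1{a_-}-\frac1{a_+}\right)\neq0.
\end{equation}
We measure the energy $\epsilon$ from the threshold of channel 1. The energies available in the two channels are then $\epsilon_1=\epsilon$ and $\epsilon_2=\epsilon-\delta$.

Only the transversal modes $\phi_{mn}(x,y)$ with even quantum numbers $(2m,2n)$ are nonzero on the axis. Write $p=2\omega_x$, $q=2\omega_y$ and $\bar\omega=\sqrt{\omega_x\omega_y}$. The excitation energies and weights of these modes are
\begin{equation}
E_{mn}=mp+nq,\quad W_{mn}\equiv2\pi\phi_{mn}(0)^2=2\bar\omega\,c_mc_n,
\end{equation}
with $c_m=4^{-m}\binom{2m}{m}$. Since $\sum_mc_m\xi^m=(1-\xi)^{-1/2}$, we have
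\begin{equation}
Z(t)\equiv\sum_{m,n}W_{mn}e^{-E_{mn}t}=\frac1{\sqrt{u_pu_q}},\quad
u_\ell=\frac{1-e^{-\ell t}}{\ell}.
\label{Z}
\end{equation}
The outgoing wave from a point source is
\begin{align}
{\cal G}({\bf r};\epsilon)&=2\pi\sum_{m,n}\phi_{mn}(x,y)\phi_{mn}(0)\frac{e^{-\kappa_{mn}|z|}}{\kappa_{mn}}\nonumber\\
&=\frac1r+\Gamma(\epsilon)+o(1).
\label{G}
\end{align}
For a closed mode $\kappa_{mn}=\sqrt{2(E_{mn}-\epsilon)}$. For an open mode $\kappa_{mn}=-ik_{mn}$ with $k_{mn}=\sqrt{2(\epsilon-E_{mn})}$. Whenever $\Gamma(\epsilon)$ appears, $\epsilon$ is assumed to differ from all $E_{mn}$.

To extract $\Gamma$, set $x=y=0$ and use
\begin{align*}
\frac{e^{-\kappa|z|}}{\kappa}&=\int_0^\infty\frac{dt}{\sqrt{2\pi t}}\,e^{-z^2/2t-\kappa^2t/2},\\
\frac1{|z|}&=\int_0^\infty\frac{dt}{\sqrt{2\pi t}}\,\frac{e^{-z^2/2t}}{t}
\end{align*}
for the closed modes and the singular term. The limit $z\to0$ can be taken inside the integral of the difference, which gives
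\begin{align}
{\rm Im}\,\Gamma&=\sum_{E_{mn}<\epsilon}\frac{W_{mn}}{k_{mn}},\label{ImG}\\
{\rm Re}\,\Gamma&=\int_0^\infty\!\!\frac{dt}{\sqrt{2\pi t}}\bigg[\sum_{E_{mn}>\epsilon}\!\!W_{mn}e^{-(E_{mn}-\epsilon)t}-\frac1t\bigg].\label{ReG}
\end{align}
A scattering state has the form $\Psi=\Psi_{\rm in}+\sum_jA_j{\cal G}({\bf r};\epsilon_j)|j\rangle$, where $\Psi_{\rm in}$ is a free incident wave. Equation~(\ref{BP}) requires
\begin{equation}
\begin{pmatrix}L_1&\beta\\ \beta&L_2\end{pmatrix}A=-\Psi_{\rm in}(0),\quad L_j=\alpha+\Gamma(\epsilon_j).
\label{Aeq}
\end{equation}

\subsection{One-dimension}

Suppose that $\epsilon_1$ and $\epsilon_2$ both lie below $E_*=\min(p,q)$. Separating the ground mode gives $\Gamma(\epsilon)=2\bar\omega/\kappa_{00}-C(\epsilon)$, where
\begin{equation}
C(\epsilon)=\int_0^\infty\frac{dt}{\sqrt{2\pi t}}\left\{\frac1t-e^{\epsilon t}\left[Z(t)-2\bar\omega\right]\right\}.
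\label{C}
\end{equation}
At $\epsilon=0$ this is the integral of Refs.~\cite{peng,zhangzhang}. For an isotropic trap it reduces to the Hurwitz zeta function through the standard formula
\begin{equation}
\int_0^\infty\!\!\frac{dt}{\sqrt{2\pi t}}\left[\frac{\ell e^{-(\ell-\epsilon)t}}{1-e^{-\ell t}}-\frac1t\right]
=\sqrt{\frac\ell2}\,\zeta_H\!\left(\frac12,1-\frac\epsilon\ell\right),
\label{hurwitz}
\end{equation}
valid for $\ell>0$ and $\epsilon<\ell$. In particular, $C(0)={\cal C}\sqrt{\bar\omega}$ at $\zeta=1$, with ${\cal C}=-\zeta_H(1/2,1)$.

Let $\psi(z)$ be the two-component projection of $\Psi$ on $\phi_{00}$. Equation~(\ref{BP}) becomes $MA=-\phi_{00}(0)\psi(0)$, with
\begin{equation}
M(\epsilon)=\begin{pmatrix}\alpha-C(\epsilon)&\beta\\ \beta&\alpha-C(\epsilon-\delta)\end{pmatrix}.
\label{M}
\end{equation}
By Eq.~(\ref{G}), the derivative of $\psi$ jumps by $-4\pi\phi_{00}(0)A$ at $z=0$. A 1D contact potential with coupling matrix $\hat g$ produces the jump $2\hat g\psi(0)$. The two descriptions therefore agree if
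\begin{equation}
\hat g^{-1}=\frac{M}{2\bar\omega}.
\label{g}
\end{equation}
In the notation of Ref.~\cite{ji}, $g_{11}=(g_++g_-)/2-g_c$, $g_{22}=(g_++g_-)/2+g_c$ and $g_{12}=(g_--g_+)/2$. As in that work, the effective couplings are the values at $\epsilon=0$, and CIR means that they diverge, i.e., $\det M=0$.

\section{Effective interaction}
\label{sec:interaction}

The trap enters Eq.~(\ref{g}) only through $\bar\omega$ and the function $C$. We first establish three properties of this function.

{\it (i) Dependence on energy.} Since $Z>2\bar\omega$, the function $C(\epsilon)$ is continuous and strictly decreasing on $(-\infty,E_*)$. Moreover,
\[
C(\epsilon)-C(0)=\int_0^\infty\frac{dt}{\sqrt{2\pi t}}(1-e^{\epsilon t})(Z-2\bar\omega).
\]
By monotone convergence this tends to $+\infty$ as $\epsilon\to-\infty$, because $Z\simeq1/t$ at small $t$. It tends to $-\infty$ as $\epsilon\to E_*$, because $Z-2\bar\omega\ge\bar\omega e^{-E_*t}$. Thus $C(\epsilon)$ takes every real value exactly once.

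{\it (ii) Anisotropy at fixed $\bar\omega$.} Put $\omega_{x,y}=\bar\omega e^{\pm\theta}$ and $s=\ln(2\bar\omega t)$. Then
\[
Z=2\bar\omega\,e^{-[F(s+\theta)+F(s-\theta)]/2},\quad F(s)=\ln(1-e^{-e^s}).
\]
The derivative $F'(s)=e^s/(e^{e^s}-1)$ is strictly decreasing, so $F$ is strictly concave and $Z$ increases strictly with $|\theta|$. Also, $Z\ge\sqrt{\max(p,q)/t}$ diverges as $|\theta|\to\infty$. Hence $C(0)$ decreases continuously and strictly with $|\theta|$, and tends to $-\infty$ by monotone convergence. In particular,
\begin{equation}
C(0)\le{\cal C}\sqrt{\bar\omega},
\label{iso}
\end{equation}
with equality only for an isotropic trap. With $a_y=\omega_y^{-1/2}$ this reads $a_yC(0)\le{\cal C}\zeta^{1/4}$. It turns the first-order result of Ref.~\cite{zhangzhang} into a global bound.

{\it (iii) Anisotropy at fixed $\omega_y$.} The term $2\bar\omega=\sqrt{pq}$ in Eq.~(\ref{C}) is linear in $\sqrt p$. The remaining dependence on $p$ is
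\[
Z=\frac{f(\sqrt{pt})}{\sqrt{tu_q}},\quad f(s)=\frac{s}{\sqrt{1-e^{-s^2}}}.
\]
With $\tau=s^2$ and $b=1/(e^\tau-1)$, one finds $f'(s)=\sqrt{1+b}\,(1-\tau b)$ and
\[
\frac{df'}{d\tau}=b\sqrt{1+b}\left(\tau+\frac32\tau b-\frac32\right).
\]
This is positive, since $\tau b=(\tau/2)\coth(\tau/2)-\tau/2>1-\tau/2$. Thus $f$ is strictly convex, and $C(0)$ is a strictly concave function of $\sqrt\zeta$.

It also tends to $-\infty$ at both ends. For $\zeta\to\infty$ this follows from (ii), as $C(0)/\sqrt{\bar\omega}$ depends on $\theta$ alone. For $\zeta\le1$, the inequalities $Z\ge1/t$ and $Z\ge2\bar\omega$ give $Z-2\bar\omega-1/t\ge-\min(q,1/t)$. Fatou's lemma therefore applies to the integral for $-C(0)$ as $\zeta\to0$. The limiting integrand is $[(tu_q)^{-1/2}-1/t]/\sqrt{2\pi t}$, which decays only as $1/t$, so the integral diverges. Consequently, $C(0)$ has a single maximum $C_{\max}$ as a function of $\zeta$, and it takes each smaller value exactly twice.

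We can now invert Eq.~(\ref{g}). Let $B$ be a real symmetric matrix, the desired value of $\hat g^{-1}$ at $\epsilon=0$. The equation $M=2\bar\omega B$ is equivalent to
\begin{align}
\bar\omega&=\frac{\beta}{2B_{12}},\qquad C(0)=\alpha-2\bar\omega B_{11},\nonumber\\
C(-\delta)&=\alpha-2\bar\omega B_{22}.
\label{invert}
\end{align}
The first relation fixes $\bar\omega$, provided that it is positive. By (ii), the second has a solution $|\theta|$ if and only if Eq.~(\ref{iso}) is respected, and the solution is unique. By (i), the third always has exactly one solution $\delta>-E_*$. We arrive at the following result.

{\it A coupling matrix $\hat g=B^{-1}$ is attainable if and only if}
\begin{equation}
\beta B_{12}>0,\qquad
\alpha-\beta\frac{B_{11}}{B_{12}}\le{\cal C}\sqrt{\frac{\beta}{2B_{12}}}.
\label{region}
\end{equation}
{\it The trap and the field that produce it are unique up to the exchange $\omega_x\leftrightarrow\omega_y$.}

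Resonant couplings are included as the points with $\det B=0$. Isotropic traps produce only the surface on which the second relation is an equality. Anisotropy fills the three-dimensional region on one side of it, so that $g_+$, $g_-$ and $g_c$ become independently adjustable.

As an example, take $\delta=0$ and $a_+>0$, and hold the $|+\rangle$ channel on resonance, $C(0)=1/a_+$. Then $g_-=\bar\omega/\beta$, and Eq.~(\ref{region}) allows exactly the values $\bar\omega\ge({\cal C}a_+)^{-2}$. Thus $|g_-|$ can take any value from $({\cal C}^2a_+^2|\beta|)^{-1}$ upward while $g_+$ stays infinite. An isotropic trap gives only the end point. Note that energy-independent couplings describe collisions only at energies well below $E_*$, a window that narrows with increasing anisotropy.

\section{Bound state analysis}
\label{sec:bound}

A closed channel bound state is a wave $\sum_jA_j{\cal G}({\bf r};\epsilon_j)|j\rangle$, with the ground mode omitted from ${\cal G}$, that obeys Eq.~(\ref{BP})~\cite{bergeman,ji}. It exists at the energy $\epsilon$ precisely when $\det M(\epsilon)=0$. We ask for which fields such a state lies at one of the two thresholds, $\epsilon=0$ or $\epsilon=\delta$.

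Write $C_0=C(0)$. At $\epsilon=0$ the condition is
\begin{equation}
(\alpha-C_0)\,[\alpha-C(-\delta)]=\beta^2.
\label{cir}
\end{equation}
It has no solution if $C_0=\alpha$. Otherwise, property (i) gives exactly one solution $\delta_*>-E_*$. The condition at $\epsilon=\delta$ is the same equation with $\delta\to-\delta$, so its only solution is $-\delta_*$. In both cases the threshold involved is the lower one (L) if $\delta_*>0$, and the higher one (H) if $\delta_*<0$.

Using $\alpha\mp\beta=1/a_\pm$, Eq.~(\ref{cir}) can be rearranged as
\[
C(-\delta_*)-C_0=\frac{(a_+^{-1}-C_0)(a_-^{-1}-C_0)}{\alpha-C_0}.
\]
By (i), the left side has the sign of $\delta_*$. This proves the selection rule.

{\it Every trap with $C_0\neq\alpha$ has exactly one pair of resonant Zeeman shifts $\pm\delta_*$, and}
\begin{equation}
{\rm sgn}\,\delta_*={\rm sgn}\left[(a_+^{-1}-C_0)(a_-^{-1}-C_0)(\alpha-C_0)\right].
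\label{rule}
\end{equation}
The four regimes are listed in Table~\ref{tab}. At $C_0=1/a_\pm$ the resonance passes through zero field. At $C_0=\alpha$ the change of threshold is discontinuous: $\delta_*\to-E_*$ as $C_0$ approaches $\alpha$ from below, and $\delta_*\to+\infty$ from above.

\begin{table}[t]
\caption{Threshold met by the closed channel bound state at CIR. The numbers $\alpha\mp|\beta|$ are the smaller and the larger of $1/a_\pm$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cc}
Range of $C_0$ & Threshold\\
\hline
$C_0<\alpha-|\beta|$ & L\\
$\alpha-|\beta|<C_0<\alpha$ & H\\
$\alpha<C_0<\alpha+|\beta|$ & L\\
$\alpha+|\beta|<C_0$ & H
\end{tabular}
\end{ruledtabular}
\end{table}

Now vary $\zeta$ from $0$ to $\infty$ at fixed $\omega_y$. By (iii), each of the three numbers $1/a_+$, $\alpha$ and $1/a_-$ that lies below $C_{\max}$ is crossed exactly twice. If none, one, two or three of them lie below $C_{\max}$, the sequence of thresholds is respectively
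\begin{equation}
{\rm L},\quad{\rm LHL},\quad{\rm LHLHL},\quad{\rm LHLHLHL}.
\end{equation}
Apart from tangency at the maximum, no other pattern is possible. The diagram of Ref.~\cite{ji} is the second case. Since $C_{\max}\propto\sqrt{\omega_y}$ is positive, all four cases occur in turn as the trap is tightened, provided that $a_\pm>0$. In the last case there are six critical ratios.

A divergence of $\hat g$ at the lower threshold should be distinguished from a resonance of the single open channel. For $\delta>0$ and $\epsilon\to0$, the ground mode of channel 2 is also closed. Eliminating it amounts to replacing $-C(-\delta)$ by $\Gamma(-\delta)$ in Eq.~(\ref{M}). The coupling in channel 1 is then
\begin{equation}
g_{\rm o}=2\bar\omega\left[\alpha-C_0-\frac{\beta^2}{\alpha+\Gamma(-\delta)}\right]^{-1}.
\end{equation}
The function $\Gamma(-\delta)=2\bar\omega/\sqrt{2\delta}-C(-\delta)$ decreases strictly from $+\infty$ to $-\infty$ on $0<\delta<\infty$. Hence $g_{\rm o}$ has exactly one pole $\delta_{\rm o}>0$ for every trap with $C_0\ne\alpha$, in all four regimes. If $\delta_*>0$, then $\delta_{\rm o}>\delta_*$, because $\Gamma(-\delta)>-C(-\delta)$. An experiment that looks for a divergent coupling in the lower channel will thus find it at a larger field than Eq.~(\ref{cir}) suggests.

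\section{Spin-exchange probability}
\label{sec:exchange}

A large coupling does not guarantee efficient spin exchange, since it may simply reflect the atoms. We therefore turn to the exchange probability itself. From now on $\epsilon_1$ and $\epsilon_2$ are arbitrary positive energies, and any number of modes may be open.

Let a wave of unit flux arrive from one side in channel 1, in any superposition of open modes. Write $I_j={\rm Im}\,\Gamma(\epsilon_j)>0$. The Cauchy--Schwarz inequality and Eq.~(\ref{ImG}) give $|\Psi_{\rm in}(0)|^2\le I_1/2\pi$, with equality for incidence in the ground mode when $\epsilon_1<E_*$. By Eq.~(\ref{G}), the total flux leaving in channel 2 is $P=4\pi I_2|A_2|^2$. Solving Eq.~(\ref{Aeq}) for $A_2$, we obtain
\begin{equation}
P\le\frac T2,\qquad T=\frac{4\beta^2I_1I_2}{|L_1L_2-\beta^2|^2},
\label{T}
\end{equation}
with equality in the same case. The same bound holds for incidence in channel 2. To maximize $T$ we need to know which complex values $\Gamma$ can take.

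\subsection{Phase of the Green's function}

Define
\begin{equation}
\rho=\max_{0<\xi<1}\left[-\sqrt\xi\,\zeta_H\!\left(\tfrac12,1-\xi\right)\right].
\label{rho}
\end{equation}
The bracket equals ${\cal C}\xi^{1/2}-\sum_{n\ge1}c_n\zeta_H(n+\frac12,1)\xi^{n+1/2}$. Each term is strictly concave, so the maximum lies at a unique point $\xi_*$. Tabulated zeta values give $\xi_*\approx0.294$ and $\rho\approx0.5536$. We shall prove the following inequality.

{\it For all $\omega_x,\omega_y$ and all $\epsilon>0$,}
\begin{equation}
{\rm Re}\,\Gamma(\epsilon)+\rho\,{\rm Im}\,\Gamma(\epsilon)\ge0.
\label{phase}
\end{equation}
{\it Equality holds only for $\omega_x=\omega_y$ and $\epsilon=2\xi_*\omega_x$.}

The difficulty is that the thresholds $E_{mn}$ are irregularly spaced, and $\Gamma$ diverges at each of them. We remove it by writing the weights $W_{mn}$ as an average of weights that obey a renewal equation~\cite{feller}. Assume $p\le q$ without loss of generality. We will use Eqs.~(\ref{hurwitz}) and (\ref{rho}) in the form
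\begin{equation}
\int_0^\infty\frac{dt}{\sqrt{2\pi t}}\left[\frac{\ell e^{-(\ell-\epsilon)t}}{1-e^{-\ell t}}-\frac1t\right]\ge-\frac{\rho\ell}{\sqrt{2\epsilon}},
\label{comb}
\end{equation}
which holds for $0<\epsilon<\ell$, with equality only at $\epsilon=\xi_*\ell$.

{\it Decomposition of the weights.} Feynman's parametrization of Eq.~(\ref{Z}) gives
\begin{equation}
Z=\frac1\pi\int_0^1\frac{Z_\lambda\,d\lambda}{\sqrt{\lambda(1-\lambda)}},\quad
Z_\lambda=\frac1{\lambda u_p+(1-\lambda)u_q}.
\label{feyn}
\end{equation}
This is an average over $\lambda$ with total weight one. For $0<\lambda<1$ define
\[
\frac1\ell=\frac\lambda p+\frac{1-\lambda}q,\quad w_p=\frac{\lambda\ell}p,\quad w_q=\frac{(1-\lambda)\ell}q.
\]
Then $w_p+w_q=1$ and $w_pp+w_qq=\ell$, so that $p\le\ell\le q$. In these variables
\begin{equation}
Z_\lambda=\frac{\ell}{1-w_pe^{-pt}-w_qe^{-qt}}=\sum_{m,n}W^\lambda_{mn}e^{-E_{mn}t},
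\label{Zl}
\end{equation}
with $W^\lambda_{mn}=\ell\binom{m+n}{m}w_p^mw_q^n$. Equation~(\ref{feyn}) remains true when $e^{-pt}$ and $e^{-qt}$ are treated as independent variables. Each $W_{mn}$ is therefore the average of $W^\lambda_{mn}$.

Let $\Phi_\lambda(\epsilon)$ denote ${\rm Re}\,\Gamma+\rho\,{\rm Im}\,\Gamma$ as given by Eqs.~(\ref{ImG}) and (\ref{ReG}), with $W_{mn}$ replaced by $W^\lambda_{mn}$. It is defined for positive and negative $\epsilon$ away from the $E_{mn}$. We have $1/t\le Z_\lambda\le1/t+q$ and $0<W^\lambda_{mn}\le q$. The bracket in Eq.~(\ref{ReG}) is thus bounded at small $t$ and of order $1/t$ at large $t$, uniformly in $\lambda$. The integrals over $t$ and $\lambda$ may be interchanged, and the left side of Eq.~(\ref{phase}) is the average of $\Phi_\lambda(\epsilon)$. It suffices to bound each $\Phi_\lambda$.

{\it Renewal equation.} The new weights satisfy $W^\lambda_{00}=\ell$ and
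\[
W^\lambda_{mn}=w_pW^\lambda_{m-1,n}+w_qW^\lambda_{m,n-1}
\]
for $(m,n)\neq(0,0)$, where terms with a negative index vanish. Insert this in Eqs.~(\ref{ImG}) and (\ref{ReG}), and split the subtraction $1/t$ in the ratio $w_p:w_q$. For $\epsilon>0$ the result is
\begin{equation}
\Phi_\lambda(\epsilon)=\frac{\rho\ell}{\sqrt{2\epsilon}}+w_p\Phi_\lambda(\epsilon-p)+w_q\Phi_\lambda(\epsilon-q).
\label{renewal}
\end{equation}
If $\epsilon$ is not a threshold, neither is $\epsilon-p$ nor $\epsilon-q$. We now prove $\Phi_\lambda(\epsilon)\ge0$ by induction on the integer part of $\epsilon/p$.

{\it (a) The range $0<\epsilon<p$.} Only the ground mode is open, so
\[
\Phi_\lambda(\epsilon)=\frac{\rho\ell}{\sqrt{2\epsilon}}+\int_0^\infty\frac{dt}{\sqrt{2\pi t}}\left[e^{\epsilon t}(Z_\lambda-\ell)-\frac1t\right].
\]
Convexity gives $w_pe^{-pt}+w_qe^{-qt}\ge e^{-\ell t}$, and hence $Z_\lambda-\ell\ge\ell e^{-\ell t}/(1-e^{-\ell t})$. Since $\epsilon<\ell$, Eq.~(\ref{comb}) yields $\Phi_\lambda(\epsilon)\ge0$. The inequality is strict if $p<q$. If $p=q$, it is strict unless $\epsilon=\xi_*p$.

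{\it (b) The range $p<\epsilon<q$.} Here the last term of Eq.~(\ref{renewal}) has a negative argument and may be negative:
\[
\Phi_\lambda(\epsilon-q)=\int_0^\infty\frac{dt}{\sqrt{2\pi t}}\left[e^{-(q-\epsilon)t}Z_\lambda-\frac1t\right].
\]
Put $h=q/(1-\lambda)$, so that $\lambda h+q=h$ and $w_q=\ell/h$. From $u_p\le t$ and $1+\lambda ht\le e^{\lambda ht}$ we obtain
\[
\frac1{Z_\lambda}\le\frac{\lambda ht+1-e^{-qt}}{h}\le\frac{e^{\lambda ht}(1-e^{-ht})}{h}.
\]
It follows that $e^{-(q-\epsilon)t}Z_\lambda\ge he^{-(h-\epsilon)t}/(1-e^{-ht})$. As $0<\epsilon<h$, Eq.~(\ref{comb}) applies with $h$ in place of $\ell$, and
\[
w_q\Phi_\lambda(\epsilon-q)\ge-\frac\ell h\,\frac{\rho h}{\sqrt{2\epsilon}}=-\frac{\rho\ell}{\sqrt{2\epsilon}}.
\]
This is exactly compensated by the first term of Eq.~(\ref{renewal}). Thus $\Phi_\lambda(\epsilon)\ge w_p\Phi_\lambda(\epsilon-p)$. This range occurs only for $p<q$, where the right side is strictly positive by (a) and induction.

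{\it (c) The range $\epsilon>q$.} Both shifted arguments in Eq.~(\ref{renewal}) are positive and at most $\epsilon-p$. By induction, $\Phi_\lambda(\epsilon)\ge\rho\ell/\sqrt{2\epsilon}>0$.

Averaging over $\lambda$ completes the proof of Eq.~(\ref{phase}), including the case of equality.

\subsection{Maximal probability}

Direct expansion shows that
\begin{equation}
|L_1L_2-\beta^2|^2=4\beta^2I_1I_2+|L_1L_2^*-\beta^2|^2,
\label{ident}
\end{equation}
so that $T\le1$. Furthermore,
\begin{align*}
|L_1L_2^*-\beta^2|^2&\ge(|L_1||L_2|-\beta^2)^2\\
&\ge(|L_1|^2-\beta^2)(|L_2|^2-\beta^2).
\end{align*}
We conclude that
\begin{equation}
\frac1T\ge1+\sigma_1\sigma_2,\qquad\sigma_j=\frac{|L_j|^2-\beta^2}{2|\beta|I_j},
\label{Ts}
\end{equation}
with equality when $L_1=L_2$.

Suppose first that $a_\pm>0$, which means $\alpha>|\beta|$. Equation~(\ref{phase}) gives ${\rm Re}\,L_j\ge\alpha-\rho I_j$. If $I_j\le\alpha/\rho$, both sides are non-negative, and
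\begin{align}
2|\beta|\sigma_j&\ge(1+\rho^2)I_j+\frac{\alpha^2-\beta^2}{I_j}-2\alpha\rho\label{ray}\\
&\ge2\sqrt{(1+\rho^2)(\alpha^2-\beta^2)}-2\alpha\rho\equiv2|\beta|\sigma.\nonumber
\end{align}
If $I_j>\alpha/\rho$, then $2|\beta|\sigma_j\ge I_j-\beta^2/I_j$. This exceeds its own value at $I_j=\alpha/\rho$, where it coincides with the right side of Eq.~(\ref{ray}). In either case $\sigma_j\ge\sigma$, where
\begin{equation}
\sigma=\frac{2\sqrt{(1+\rho^2)a_+a_-}-\rho(a_++a_-)}{|a_+-a_-|}.
\label{sigma}
\end{equation}
Let $r>1$ be the ratio of the larger scattering length to the smaller. Then $\sigma>0$ precisely when
\begin{equation}
r<r_c=\left(\frac{1+\sqrt{1+\rho^2}}{\rho}\right)^2\approx15.0,
\end{equation}
and in that case Eq.~(\ref{Ts}) gives $T\le1/(1+\sigma^2)$.

To see that these bounds are attained, take an isotropic trap of frequency $\omega$, with $\delta=0$ and $\epsilon=2\xi\omega$ for some $0<\xi<1$. Then $P=T/2$, and
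\begin{equation}
L_1=L_2=\alpha+(i-\rho_\xi)I,\qquad I=\sqrt{\omega/\xi},
\end{equation}
where $\rho_\xi=-\sqrt\xi\,\zeta_H(1/2,1-\xi)$. Hence $1/T=1+\sigma_1^2$, and $2|\beta|\sigma_1$ equals the right side of Eq.~(\ref{ray}) with $\rho$ replaced by $\rho_\xi$. Varying $\omega$ gives any $I>0$, and $\sigma_1\to+\infty$ as $I\to\infty$. There are three cases.
\begin{itemize}
\item For $a_\pm>0$, choose $\xi=\xi_*$. The minimum of $\sigma_1$ over $I$ is $\sigma$. If $\sigma>0$, it gives $T=1/(1+\sigma^2)$. If $\sigma\le0$, then $\sigma_1$ has a zero, where $T=1$.
\item For $a_+a_-<0$ we have $\alpha^2<\beta^2$. Then $\sigma_1\to-\infty$ as $I\to0$, so it again has a zero.
\item For $a_\pm<0$, the minimum of $|\beta|\sigma_1$ over $I$ is $\sqrt{(1+\rho_\xi^2)(\alpha^2-\beta^2)}+|\alpha|\rho_\xi$. It is negative for $\xi$ close to 1, where $\rho_\xi\to-\infty$. A zero exists here too.
\end{itemize}
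This establishes the following result.

{\it The maximum of the spin-exchange probability over all trap frequencies, Zeeman shifts, collision energies and incident modes is}
\begin{equation}
P_{\max}=
\begin{cases}
\dfrac1{2(1+\sigma^2)}, & a_\pm>0\ \text{and}\ r<r_c,\\[10pt]
\dfrac12, & \text{otherwise}.
\end{cases}
\label{Pmax}
\end{equation}

In the first case the optimal setting is unique. Equality requires $\sigma_1=\sigma_2=\sigma$, and thus equality in Eq.~(\ref{phase}) for both channels. This forces $\zeta=1$, $\delta=0$ and $\epsilon=2\xi_*\omega$. The minimum of Eq.~(\ref{ray}) lies at $I^{-2}=(1+\rho^2)a_+a_-$, which fixes the oscillator length,
\begin{equation}
a_\perp=\sqrt{\frac{(1+\rho^2)a_+a_-}{\xi_*}}\approx2.11\sqrt{a_+a_-}.
\end{equation}

For $^{173}$Yb, the values $a_+=1900a_0$ and $a_-=219.5a_0$ used in Ref.~\cite{ji} give $\sigma\approx0.18$ and $P_{\max}\approx0.48$, with $a_0$ the Bohr radius. The maximum is reached at $a_\perp\approx1360a_0$. For $^{171}$Yb, the measured central values $a_+=225a_0$ and $a_-=355a_0$~\cite{ono} give $\sigma\approx2.5$ and $P_{\max}\approx0.07$. The obstacle for this isotope is therefore not only the available trap depth. Within the zero-range model, no harmonic tube of any strength or shape, at any field, gives a larger probability.

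It is instructive to compare with free space. There $\Gamma=ik$, and $T$ is the $s$-wave conversion probability. The argument above applies with $\rho=0$. For $a_\pm>0$ it gives $T_{\max}=1/\cosh^2u$, where $\sinh u=2\sqrt{a_+a_-}/|a_+-a_-|$. Writing $\rho=\sinh v$, Eq.~(\ref{sigma}) becomes $\sigma=\sinh(u-v)$, so the tube replaces $u$ by $\max(u-v,0)$. Harmonic confinement thus raises the maximum of $T$ by a factor smaller than $e^{2v}\approx2.88$. This factor is approached as $a_+/a_-\to1$.

\section{Conclusion}
\label{sec:conclusion}

We have determined the exact range of control that anisotropy and a magnetic field provide over two AE atoms in a harmonic tube. Anisotropy makes the three 1D couplings independent within the region (\ref{region}), and each choice corresponds to a unique trap and field. The threshold responsible for CIR follows from the sign rule (\ref{rule}), which contains the numerical diagram of Ref.~\cite{ji} as one of four possible patterns. The spin-exchange probability cannot exceed Eq.~(\ref{Pmax}), a value that is attained by an isotropic tube at zero field.

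These statements assume zero-range interactions, a common harmonic trap for the two atoms, and free axial motion. They do not cover finite-range corrections, which grow as the oscillator length approaches the range of the potential. Nor do they restrict schemes that couple the center of mass to the relative motion~\cite{peano,zhang18,xiao,riegger} or that drive the system~\cite{xu}. Rather, Eq.~(\ref{Pmax}) shows that an ingredient beyond the present model is necessary for strong spin exchange in species such as $^{171}$Yb.

\end{document}
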